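\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
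\newcommand{\CP}{\mathbb{CP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bdy}{\mathrm{L}}
\newcommand{\Mb}{\mathrm{Mb}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVect}{\mathrm{sVec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\begin{document}

\title[Non-orientable Reshetikhin--Turaev theory]{The M\"obius fusion algebra and\\ Reshetikhin--Turaev theory on\\ non-orientable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orii and Tachikawa attached a semisimple algebra to a pseudo-unitary modular
tensor category with an anti-monoidal involution, and showed that its simple
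modules have the dimensions predicted by a conjectural TQFT on non-orientable
manifolds. We construct this TQFT for every modular tensor category with a
coherent involution preserving dimensions. Its state spaces on the Klein bottle
and on the projective plane are their algebra and its simple modules, and it
satisfies a Verlinde formula on every non-orientable surface. Its anomaly
consists of two explicit signs. We determine exactly when the anomaly can be
removed, and show that the resulting theory is unique. We also prove the theorem
of Orii and Tachikawa without pseudo-unitarity: with or without coherence, their
dimension formula holds if and only if the involution preserves dimensions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation from physics}

The anyons of a $(2+1)$-dimensional topological phase form a modular tensor
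category $\cC$, and $\cC$ determines a topological quantum field theory (TQFT) on
oriented manifolds \cite{RT,Tu}. If the phase has a reflection symmetry, the TQFT
should make sense on non-orientable manifolds as well. Algebraically, such a
symmetry is an \emph{anti-monoidal involution}: a functor $\sP\colon\cC\to\cC$
which reverses tensor products and inverts the braiding, with an isomorphism
$\beta\colon\id\Rightarrow\sP^2$. One usually also asks $\beta$ to be
\emph{coherent}, meaning that $\beta_{\sP X}=\sP(\beta_X)$.

Barkeshli, Bonderson, Cheng, Jian and Walker \cite{BBCJW} worked out what the
TQFT should look like. Let $\Fix(\sT)$ be the set of simple objects $Y$ with
$\sP Y\cong Y^\vee$. Each of them has a reflection eigenvalue $\eta_Y$. The state
space of $\RP^2$ with a marked point colored by $X$ should have dimension
\begin{equation}\label{eq:MX}
M_X=\sum_{Y\in\Fix(\sT)}S_{X,Y}\,\eta_Y ,
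\end{equation}
and there is a similar formula for every non-orientable surface. Two signs,
\begin{equation}\label{eq:signs}
\lambda=\frac1D\sum_{Y\in\Irr(\cC)}d_Y^2\,\theta_Y,\qquad
\sigma=\frac1D\sum_{Y\in\Fix(\sT)}\eta_Y\,d_Y\,\theta_Y,\qquad
\text{where }D^2=\sum_{Y\in\Irr(\cC)}d_Y^2,
\end{equation}
should describe the anomaly \cite{BBCJW,WL}. In particular, the theory should
exist in purely three dimensions when $\lambda=\sigma=1$.

Such theories were known in special cases: state sums for Drinfeld centers were
proposed in \cite{BBCJW,Bh}, and unoriented Dijkgraaf--Witten theories were
constructed in \cite{Yo}. The closest earlier work is that of Orii and Tachikawa
\cite{OT}. For pseudo-unitary $\cC$ they proved that the $M_X$ are non-negative
integers, by realizing them as the dimensions of the simple modules of an algebra
$\fM$, the \emph{M\"obius fusion algebra}. They left the existence of the TQFT
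open.\footnote{A construction of invariants of non-orientable three-manifolds by
Orii and Suzuki is announced in \cite{OT}; we have not seen it. Earlier partial
results on the integrality of $M_X$ are discussed in \cite[\S1.1]{OT}.}
One difficulty, pointed out in \cite{BBCJW}, is that $\RP^2$ bounds no
three-manifold, so its states cannot be represented by ribbon graphs in a
handlebody.

In this paper we construct the TQFT and prove these predictions. No positivity
assumption on $\cC$ is needed.

\subsection{The theory and its properties}

Let $\cC$ be any modular tensor category over $\bC$, with fusion algebra $\fF$.
We say that $\sP$ \emph{preserves dimensions} if $d_{\sP X}=d_X$ for all $X$. This
is automatic in the setting of \cite{OT}, where $d_X$ is the Frobenius--Perron
dimension. We allow $D$ to be either square root of $\sum d_Y^2$. Changing its
sign changes the signs of $S$, $M_X$, $\lambda$ and $\sigma$.

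The algebra $\fM$ consists of ribbon graphs in the solid Klein bottle. Loops along
the boundary of the M\"obius band give a homomorphism $\bdy$ from $\fF$ to the
center of $\fM$, and we write $p_X$ for the image of the primitive idempotent of
$\fF$ labeled by $X$. Graphs with one external leg colored by $E$ form an
$\fM$-bimodule $\fH_E$. The definitions are recalled in Section~\ref{sec:M}.
Our first result extends \cite[Theorems 1.2 and 1.5]{OT} to the largest class of
involutions for which the dimension formula can hold.

\begin{theorem}\label{thm:A}
Let $\cC$ be a modular tensor category with an anti-monoidal involution, coherent
or not, which preserves dimensions.
\begin{enumerate}
\item The algebra $\fM$ is semisimple with center $\bdy(\fF)$, and
$p_X\fM\cong\End_\bC(V_X)$, where $V_X$ is a simple module or zero.
\item For exactly one choice of $D$ we have $\dim V_X=M_X$ for all $X$. This
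choice is $D=\sum_Xd_X\dim V_X$.
\item As bimodules,
$\fH_E\cong\bigoplus_{X,X'}(V_X\otimes V_{X'}^*)^{\oplus N_{EX'}^X}$.
\end{enumerate}
Conversely, if an anti-monoidal involution has all $M_X\ge0$ for some choice of
$D$, then it preserves dimensions.
\end{theorem}

We call the number $D$ in (b) the \emph{canonical root}, and use it in the next two
theorems. It can be negative.

To absorb the anomaly we use \emph{$w$-structures}, that is, trivializations of
the Stiefel--Whitney classes $w_1^4$ and $w_2^2$. They play the role of the
$p_1$-structures of \cite{BHMV}. A surface has one $w$-structure up to homotopy,
and on a connected three-manifold the choices relative to the boundary form a
torsor over $(\bZ/2)^2$. For coherent $\beta$, let $\Bord$ be the category of
closed unoriented surfaces with colored marked points and unoriented bordisms
containing colored ribbon graphs. Let $\Bord^w$ be its version with
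$w$-structures. Our main result is the following.

\begin{theorem}\label{thm:B}
Let $\cC$ be a modular tensor category with a coherent anti-monoidal involution
which preserves dimensions. Then $\lambda,\sigma\in\{\pm1\}$, and there is a
symmetric monoidal functor $V\colon\Bord^w\to\Vect$ with the following properties.
\begin{enumerate}
\item $V$ satisfies the skein relations of $\cC$. Changing the $w$-structure of a
connected bordism by $(a,b)$ multiplies its value by $\sigma^a\lambda^b$. Up to
these signs, $V$ is the Reshetikhin--Turaev invariant on closed oriented
three-manifolds.
\item On the connected sum $N_k$ of $k\ge1$ projective planes, with marked points
colored by $X_1,\dots,X_n\in\Irr(\cC)$,
\[
\dim V(N_k;X_1,\dots,X_n)=\sum_{Y\in\Fix(\sT)}\eta_Y^{\,k}\,
S_{\one,Y}^{\,2-k-n}\prod_{i=1}^nS_{X_i,Y}.
\]
\item On the Klein bottle $K$ we have $V(K)\cong\fM$ and $V(K;E)\cong\fH_E$ as
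$\fM$-bimodules. On the projective plane, $V(\RP^2;X)\cong V_X$ as $\fM$-modules.
\item Let $\Sigma_X$ be obtained from $\Sigma$ by surgery on a two-sided curve,
with oppositely directed points colored by $X$ in the two new discs. Then
$V(\Sigma)\cong\bigoplus_{X\in\Irr(\cC)}V(\Sigma_X)$.
\item If $M_X\ne0$, then $\theta_X=\lambda\sigma$.
\end{enumerate}
\end{theorem}

In particular, mapping cylinders give representations, defined up to sign, of the
mapping class groups of all closed non-orientable surfaces. Part (e) is
\cite[Theorem 1.4]{OT} when $\cC$ is pseudo-unitary.

Our last result says when the $w$-structures can be dropped. By an
\emph{unoriented theory} for $(\cC,\sP,\beta)$ we mean a symmetric monoidal functor
from $\Bord$ to super vector spaces which satisfies the skein relations, and whose
state spaces on the sphere and the torus are non-zero and spanned by graphs in the
ball and the solid torus, respectively.

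\begin{theorem}\label{thm:C}
Under the hypotheses of Theorem~\ref{thm:B}, an unoriented theory exists if and
only if $\lambda\sigma=1$, and it is then unique up to monoidal isomorphism. It
takes values in ordinary vector spaces if and only if $\lambda=\sigma=1$. If
$\lambda=\sigma=-1$, the parity of the state space of $\Sigma$ is that of the Euler
characteristic of $\Sigma$.
\end{theorem}

The proofs go as follows. We define skein modules of non-orientable
three-manifolds, and show that handle attachments make them into an invertible
four-dimensional theory. Its value on a closed manifold is
$\sigma^{w_1^4}\lambda^{w_2^2}$, so it gives an invariant of three-manifolds with
$w$-structure. We linearize the bordism category and divide by the morphisms which
this invariant cannot detect. In the resulting category $\cB$, every surface which
bounds is a sum of copies of the unit, and the remaining surfaces are sums of
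copies of a single invertible object. Hence $\cB$ is $\Rep(\bZ/2)$ or $\sVect$,
depending on the sign of $D$, and $V$ comes from its fiber functor.
Theorem~\ref{thm:A} follows by computing traces on the Klein bottle. That
computation needs no coherence, because $w_1(K)$ has an integral lift.

Several of the tools are due to others. The four-dimensional theory is the
unoriented form of Crane--Yetter theory \cite{CY}. Its construction by handles
follows Walker \cite{Wa}, whose framework includes unoriented manifolds; see also
\cite{Ro,CGHP} for the oriented case. Its value on $\RP^4$ was computed in
\cite{BBCJW,YZ}. We give proofs starting from $(\cC,\sP,\beta)$. The category $\cB$
combines the universal construction of \cite{BHMV} with the quotient by negligible
morphisms, as in \cite{De}. A reconstruction of this kind for reflection-positive
partition functions is developed in \cite{MW}.

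\subsection{Organization of the paper}

Section~\ref{sec:setting} contains the algebraic preliminaries. Skein modules are
defined in Section~\ref{sec:skein}, and the four-dimensional theory in
Section~\ref{sec:4d}. We prove Theorem~\ref{thm:A} in Section~\ref{sec:modules},
and Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:tqft}.
Section~\ref{sec:examples} gives examples, including an anomaly-free theory whose
category is not a Drinfeld center.

\section{Setting}\label{sec:setting}

\subsection{Conventions}

Throughout, $\cC$ is a small, strict ribbon fusion category over $\bC$ whose matrix
$s_{X,Y}=\tr(c_{Y,X}c_{X,Y})$ is invertible. We write $\ev,\coev$ for the left
duality maps and $\ev',\coev'$ for the right ones. The dimensions $d_X$ of simple
objects are non-zero, but may be negative. Sums over objects run over $\Irr(\cC)$,
and objects used as indices are taken up to isomorphism. Unless stated otherwise,
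$D$ is an arbitrary square root of $\sum d_X^2$, and $S=s/D$.

We use the following standard facts \cite[\S3.1]{BK}, \cite[Chapter II]{Tu}. The
matrix $S$ is symmetric, $S_{X^\vee,Y}=S_{X,Y^\vee}$, and
$(S^2)_{X,Y}=\delta_{X,Y^\vee}$. The characters and the primitive idempotents of
$\fF=K_0(\cC)\otimes\bC$ are
\[
\chi_Y(X)=\frac{S_{X,Y}}{S_{\one,Y}},\qquad
e_X=S_{\one,X}\sum_AS_{A^\vee,X}\,[A],
\]
with $\chi_Y(e_X)=\delta_{X,Y}$. We have
\begin{equation}\label{eq:verlinde}
N_{EX'}^X=\sum_Y\chi_Y(E)\,S_{X',Y}\,S_{X^\vee,Y},\qquad
\sum_Xd_X\theta_XS_{X,Y}=\lambda\,d_Y\theta_Y^{-1}.
\end{equation}
The Gauss sums $p_\pm=\sum d_X^2\theta_X^{\pm1}$ satisfy $p_+p_-=D^2$.

A $0$-framed meridian colored by $X$, linking a strand of simple color $Y$
positively, can be removed at the cost of a factor $\chi_Y(X)$. A knot colored by
$\Omega=\sum d_X[X]$ needs no direction, and obeys two rules.
\begin{enumerate}[label=($\Omega$\arabic*)]
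\item\label{O1} Any strand may be slid over it.
\item\label{O2} If it is a $0$-framed meridian of a strand colored by an object
$A$, it acts as $D^2\sum_i\phi_i\phi^i$. Here $\phi_i$ and $\phi^i$ are bases of
$\Hom(\one,A)$ and $\Hom(A,\one)$ with $\phi^i\phi_j=\delta_{ij}$.
\end{enumerate}
Manifolds are smooth and, except for covering spaces, compact. We write $\bD^n$
and $\bS^n$ for discs and spheres, and $I$ for an interval.

\subsection{Anti-monoidal involution}

\begin{definition}[{\cite[Definition 2.3]{OT}}]
An \emph{anti-monoidal involution} consists of a linear autoequivalence $\sP$ of
$\cC$, isomorphisms $U_{X,Y}\colon\sP Y\otimes\sP X\to\sP(X\otimes Y)$ and
$U_0\colon\one\to\sP\one$ which make $\sP$ a monoidal functor to $\cC$ with the
opposite tensor product, and a monoidal isomorphism
$\beta\colon\id\Rightarrow\sP^2$, such that
\begin{equation}\label{eq:braid}
\sP(c_{X,Y})\,U_{X,Y}=U_{Y,X}\,c_{\sP X,\sP Y}^{-1}.
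\end{equation}
\end{definition}

For $Y\in\Fix(\sT)$, the number $\eta_Y\neq0$ is the scalar by which
\[
\phi\mapsto(\beta_Y^{-1}\otimes\id)\,U_{Y,\sP Y}^{-1}\,\sP(\phi)\,U_0
\]
acts on the line $\Hom(\one,Y\otimes\sP Y)$. In particular $\eta_\one=1$. We put
$\eta_Y=0$ for the other simple objects.

Except in Section~\ref{sec:converse}, we assume that $\sP$ preserves dimensions.
We fix a cyclic group $G$, with generator $\tau$, by
\[
G=\bZ/2\ \text{ if $\beta$ is coherent},\qquad G=\bZ\ \text{ otherwise}.
\]

\begin{lemma}\label{lem:strict}
Up to a ribbon equivalence compatible with the involutions, we may assume the
following.
\begin{enumerate}
\item Duality is strict: $X^{\vee\vee}=X$ and $(X\otimes Y)^\vee=Y^\vee\otimes X^\vee$.
\item $\sP$ is an automorphism, $U$ and $U_0$ are identities, and
$\sP(X^\vee)=(\sP X)^\vee$.
\item $\sP$ sends $\ev_X,\coev_X,\ev'_X,\coev'_X$ to
$\ev'_{\sP X},\coev'_{\sP X},\ev_{\sP X},\coev_{\sP X}$, respectively.
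\item If $\beta$ is coherent, then $\sP^2=\id$ and $\beta=\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce letters $a=(X,n)$ with $X\in\cC$ and $n\in G$, and their formal duals
$a^\vee$. Put $|a|=X$ for $n$ even, $|a|=\sP X$ for $n$ odd, and
$|a^\vee|=|a|^\vee$. For a word $A$, let $|A|$ be the tensor product of the
realizations of its letters. Words, with $\Hom(A,B):=\Hom(|A|,|B|)$, form a ribbon
category equivalent to $\cC$. The dual of a word is obtained by reversing it and
exchanging $a$ with $a^\vee$, and the left duality maps of $a^\vee$ are the right
ones of $a$. This gives (a).

Let $\sP'$ reverse a word and add $1$ to each $n$. We define isomorphisms
$\kappa_A\colon|\sP'A|\to\sP|A|$. For $a=(X,n)$, let $\kappa_a=\id_{\sP X}$ if $n$
is even and $\kappa_a=\beta_X$ if $n$ is odd. The image of $\ev'_{|a|}$ under
$\sP$, together with $\kappa_a$, makes $\sP(|a|^\vee)$ a left dual of $|\sP'a|$. Let
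$\kappa_{a^\vee}$ be the canonical isomorphism between the two left duals. Extend
$\kappa$ to words using $U$, and put
\[
\sP'(f)=\kappa_B^{-1}\,\sP(f)\,\kappa_A\quad(f\colon A\to B),\qquad
\beta'_A=\bigl(\sP(\kappa_A)\,\kappa_{\sP'A}\bigr)^{-1}\beta_{|A|}.
\]
This is the given involution transported along $\kappa$, and it satisfies (b).

By construction $\sP'(\ev'_a)=\ev_{\sP'a}$, hence also
$\sP'(\coev'_a)=\coev_{\sP'a}$. Write
$\sP'(\ev_a)=\ev'_{\sP'a}(g\otimes\id)$ with $g\in\End(\sP'a)$. Applying $\sP'$ to
$\tr f=\ev_a(\id\otimes f)\coev'_a$ gives $\tr f=\tr(g\,\sP'f)$ for all
$f\in\End(a)$. Since $\sP$ preserves dimensions, also $\tr f=\tr(\sP'f)$. The trace
pairing is non-degenerate, so $g=\id$. This proves (c) for letters, and therefore
for words.

If $\beta$ is coherent, then $\sP'^2A=A$. We have $\beta'_a=\id$ for $n$ even, and
$\beta'_a=\sP(\beta_X)^{-1}\beta_{\sP X}=\id$ for $n$ odd. As $\beta'$ is monoidal and
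$\sP'^2$ preserves evaluations, $\beta'_{a^\vee}=(\beta_a'^{-1})^\vee=\id$. Thus
$\beta'=\id$, and $\sP'^2=\id$ by naturality.
\end{proof}

We use this model from now on. In it $\sP$ commutes with transposition, since left
and right transposes agree, and $\beta_{X^\vee}=(\beta_X^{-1})^\vee$. Applying $\sP$
to a curl gives $\theta_{\sP X}=\theta_X^{-1}$ for simple $X$. Hence $p_+=p_-$ and
$\lambda=\pm1$, and $\theta_Y=\pm1$ for $Y\in\Fix(\sT)$.

\subsection{The M\"obius fusion algebra}\label{sec:M}

We recall the definitions of \cite[\S\S3.1, 3.3, 5.1]{OT}, which do not involve
the spherical structure. Let $\fH_E$ be the quotient of
$\bigoplus_{A\in\cC}\Hom(A,E\otimes\sP A)$ by the relations
\begin{equation}\label{eq:coend}
[A,h\,a]=[B,(\id_E\otimes\sP a)\,h]\qquad
(a\colon A\to B,\ \ h\colon B\to E\otimes\sP A).
\end{equation}
As $\cC$ is semisimple,
\begin{equation}\label{eq:basis}
\fH_E\cong\bigoplus_{Y\in\Irr(\cC)}\Hom(Y,E\otimes\sP Y).
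\end{equation}
The space $\fM=\fH_\one$ is an algebra with product
$[A,f][B,g]=[A\otimes B,c_{\sP A,\sP B}(f\otimes g)]$. It acts on $\fH_E$ on the left
by placing a diagram in front, and on the right by placing it behind. The boundary
loops
\[
\bdy(Y)=[Y\otimes\sP Y,\ \beta_Y\otimes\id_{\sP Y}]
\]
define a unital homomorphism from $\fF$ to the center of $\fM$; the geometric
reason is recalled in Section~\ref{sec:skeindef}. We put $p_X=\bdy(e_X)$. Finally,
with dual bases as in \ref{O2}, let
\[
\varepsilon([A,f])=\sum_i\sP(\phi^i)\,f\,\phi_i\in\bC .
\]

\begin{lemma}\label{lem:eta}
\begin{enumerate}
\item The bilinear form $\varepsilon(uv)$ on $\fM$ is non-degenerate.
\item $\varepsilon(\bdy(Y))=\eta_{Y^\vee}$ for simple $Y$, and
$\varepsilon(p_X)=S_{\one,X}M_X$.
\item If $\beta$ is coherent, then $\eta_Y=\eta_{Y^\vee}=\eta_{\sP Y}=\pm1$ for
$Y\in\Fix(\sT)$.
\end{enumerate}
\end{lemma}

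\begin{proof}
(a) By \eqref{eq:basis}, $\fM$ has a basis $[X,\xi_X]$ indexed by the simple
$X\cong\sP X$, with $\xi_X$ invertible. The product of the basis elements for $X$
and $X'$ is $[X\otimes X',f]$ with $f$ invertible. So $\varepsilon$ is non-zero on it
exactly when $X'\cong X^\vee$.

(b) Both sides of the first formula vanish unless $Y\in\Fix(\sT)$. In that case
choose $\phi\colon\one\to Y\otimes\sP Y$ and $\psi\colon Y\otimes\sP Y\to\one$ with
$\psi\phi=1$. Since $\sP\phi=\eta_Y(\beta_Y\otimes\id)\phi$, we get
\[
\varepsilon(\bdy(Y))=\sP(\psi)(\beta_Y\otimes\id)\phi=\eta_Y^{-1},\qquad\text{so}\qquad
\sP\psi=\eta_Y^{-1}\,\psi\,(\beta_Y^{-1}\otimes\id).
\]
Transposing, $\sP(\psi^\vee)=\eta_Y^{-1}(\id\otimes\beta_{Y^\vee})\psi^\vee$. Let
$\rho\colon\Hom(\one,A\otimes B)\to\Hom(\one,B\otimes A)$ rotate the two legs. The
clockwise and counterclockwise rotations agree by pivotality, so $\rho$ commutes
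with $\sP$. Therefore
$\sP(\rho\psi^\vee)=\eta_Y^{-1}(\beta_{Y^\vee}\otimes\id)\rho\psi^\vee$, which says that
$\eta_{Y^\vee}=\eta_Y^{-1}$. The second formula follows from the first and the
expression for $e_X$.

(c) Here $\eta_Y$ is an eigenvalue of the involution $\sP$, so it is a sign. Now
use $\eta_{Y^\vee}=\eta_Y^{-1}$ and $\sP Y\cong Y^\vee$.
\end{proof}

\section{Skein modules of non-orientable manifolds}\label{sec:skein}

\subsection{Definition and basic properties}\label{sec:skeindef}

\begin{definition}
A \emph{$G$-manifold} is a manifold $N$ with a principal $G$-bundle $\hat N\to N$
and an orientation of $\hat N$ which $\tau$ reverses. A \emph{chart} is a
codimension-zero submanifold of $N$ with a section of $\hat N$ over it. The
section orients the chart.
\end{definition}

For $G=\bZ/2$ the bundle is canonically the orientation cover, so a $G$-manifold is
just an unoriented manifold. For $G=\bZ$ the bundle is an integral lift of $w_1$.
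From now on all manifolds and bordisms are $G$-manifolds. We write $\overline N$ for
$N$ with the orientation of $\hat N$ reversed; if $N$ is a bordism, we read
$\overline N$ backwards.

A \emph{ribbon graph} in a three-manifold consists of directed strands and of
coupons with a distinguished bottom and top, as in \cite[\S I.2]{Tu}, except that
we give its surface a coorientation, the \emph{front side}, instead of an
orientation. In an oriented manifold the two are equivalent, and they order the
legs of each coupon from left to right. An orientation-reversing diffeomorphism
$f$ reverses this order. For a colored graph $\Gamma$ we define $f_*\Gamma$ by
transporting the graph and applying $\sP$ to the colors of all strands and coupons.
By Lemma~\ref{lem:strict}(b) this is again a coloring.

\begin{lemma}\label{lem:mirror}
Let $F$ be the Reshetikhin--Turaev evaluation of colored graphs in a cube, and let
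$r$ be the left-right reflection. Then $F(r_*\Gamma)=\sP(F(\Gamma))$.
\end{lemma}

\begin{proof}
Both sides preserve vertical composition and reverse juxtaposition. They agree on
coupons by definition, on crossings by \eqref{eq:braid}, and on cups and caps by
Lemma~\ref{lem:strict}(c). These generate all graphs.
\end{proof}

\begin{definition}
A \emph{colored graph} in a three-dimensional $G$-manifold $N$ is a ribbon graph in
$N$ with a $\tau_*$-invariant coloring of its preimage in $\hat N$. Its ends, with
their directions, front sides and colors, form a \emph{marking} of $\partial N$. For
a fixed marking, the \emph{skein module} $\Sk(N)$ is spanned by isotopy classes of
colored graphs. We impose the relation $\sum a_i\Gamma_i=0$ whenever the $\Gamma_i$
agree outside a cube in a chart and $\sum a_iF(\Gamma_i)=0$ inside it.
\end{definition}

By Lemma~\ref{lem:mirror}, the relations do not depend on the section chosen over
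the cube. Inside a chart we may therefore use all of oriented skein theory. In
particular, $\Sk(\bS^3)$ has the empty graph as a basis, and the skein module of a
marked ball is a $\Hom$-space of $\cC$. Since $\sP$ permutes $\Irr(\cC)$ and preserves
dimensions, an $\Omega$-colored knot in a chart does not depend on the section
either.

\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item Removing an open ball from the interior of $N$ does not change $\Sk(N)$. If
$C$ is a knot, the map from the skein module of its exterior to $\Sk(N)$ is onto,
and its kernel is generated by the moves passing a strand through $C$.
\item Let $R\subset N$ be a sphere, or a properly embedded disc missing the marked
points, and let $N'$ be $N$ cut along $R$. Then $\Sk(N)$ is the direct sum of the
$\Sk(N')$ over all markings of $R$, modulo moving graphs in $R\times I$ from one side
of the cut to the other.
\end{enumerate}
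\end{lemma}

\begin{proof}
Regard a graph as a framed one-complex. Every isotopy is a composite of isotopies
supported in small balls, and the cube of a relation can be shrunk into a small
ball. Part (a) now follows by general position. For (b), cut a generic graph along
a transverse parallel copy of $R$. Its class in the stated quotient does not depend
on the copy. A move in a small ball misses some copy, so it does not change the
class. This gives an inverse to the gluing map.
\end{proof}

The solid Klein bottle $H$ is the quotient of $[-1,1]^2\times\bR$ by
$\tau(x,y,z)=(-x,y,z+1)$. Its bundle $\hat H$ is $[-1,1]^2\times\bR$ for $G=\bZ$, and
the quotient of this by $\tau^2$ for $G=\bZ/2$. We look at $H$ from the side $y=-1$,
with $x$ pointing right and $z$ up. Thus $H=\Mb\times[-1,1]$, where $\Mb$ is the
M\"obius band. The Klein bottle $K=\partial H$ consists of a front band, a back band,
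and an annulus covered by the left wall $x=-1$. Let $K_E$ be $K$ with a marked point
at $(-1,0,\frac12)$, directed outward and colored by $E$.

Lemma~\ref{lem:cut}(b) for the disc $z=0$ gives exactly the relations
\eqref{eq:coend}. So $\Sk(H)=\fH_E$ for this marking, and the actions of $\fM$ are
given by stacking in the $y$-direction. The loop $\bdy(Y)$ runs along $\partial\Mb$.
Its lift ascends the left wall, changing color from $Y$ to $\sP^2Y$ at a coupon
$\beta_Y$. It is central in $\fM$ because it can be slid along the annulus from front
to back. It is additive and multiplicative in $Y$ because $\beta$ is natural and
monoidal.

\subsection{Surgery maps}

Let a sphere meet a graph transversally. Its marking determines two marked balls,
whose skein modules have the form $\Hom(\one,A)$ and $\Hom(A,\one)$. Evaluation in
$\bS^3$ is a perfect pairing between them. To \emph{cut} the graph along the sphere
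means to cut the manifold, fill in the two balls, and insert in them the canonical
element $\sum_i\phi_i\otimes\phi^i$ of this pairing. The case used most often is the
following.
\begin{equation}\label{eq:twostrands}
\parbox{0.86\textwidth}{Suppose that the sphere meets two oppositely directed
strands with simple colors $Y$ and $Y'$. If $Y\not\cong Y'$, cutting gives zero.
Otherwise it gives a factor $d_Y^{-1}$ and joins the strands on each side, through
an isomorphism on one side and its inverse on the other.}
\end{equation}

Attaching a four-dimensional $k$-handle to the interior of $N$ replaces a copy of
$\bS^{k-1}\times\bD^{4-k}$ by $\bD^k\times\bS^{3-k}$. We denote such a surgery by
$\varphi$ and its result by $N_\varphi$. The handle is a ball, so both of these
regions are charts.

\begin{definition}
The map $h_\varphi\colon\Sk(N)\to\Sk(N_\varphi)$ is defined as follows.
\begin{enumerate}[label={$k=\arabic*$:},start=0,leftmargin=5em]
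\item Put the empty graph in the new $\bS^3$, and multiply by $D$.
\item Move the graph off the two balls, and multiply by $D^{-1}$.
\item Move the graph off the solid torus, add the belt circle
$\{0\}\times\bS^1$ with the product framing and the color $\Omega$, and multiply by
$D^{-1}$.
\item Cut the graph along the sphere, and multiply by $D$.
\item Evaluate the graph in the deleted $\bS^3$, and multiply by $D^{-1}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:surgery}
The map $h_\varphi$ is well defined. If $\varphi^*$ is the reverse surgery, of index
$4-k$, then $h_{\varphi^*}h_\varphi=\id$.
\end{lemma}

\begin{proof}
For $k=0,4$ both claims are clear. For $k=1$ the map is well defined by
Lemma~\ref{lem:cut}(a). For $k=2$, passing a strand through the attaching circle
becomes a slide over the belt circle, so Lemma~\ref{lem:cut}(a) and \ref{O1} apply.
For $k=3$, a graph in $\bS^2\times I$ acts on the skein modules of the two balls by
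mutually adjoint maps. Hence it can be moved across the canonical element, and
Lemma~\ref{lem:cut}(b) applies.

The identity $h_{\varphi^*}h_\varphi=\id$ is immediate for $k=1$. For $k=2$ the
composite multiplies by $D^{-2}$ and adds the attaching circle and its meridian,
both colored by $\Omega$. By \ref{O2} these two circles give $D^2$. For $k=3$ the
composite inserts $\sum\phi_i\phi^i$ into the strands which cross the sphere. To see
that this changes nothing, draw an $\Omega$-colored circle on the sphere around all
these strands. By \ref{O2} it equals $D^2\sum\phi_i\phi^i$. It also bounds the
complementary disc, so it equals $D^2$.
\end{proof}

\section{The four-dimensional theory}\label{sec:4d}

\subsection{Invariance}

Let $W\colon M\to M'$ be a bordism between closed three-manifolds. Choose a handle
decomposition, and let $Z(W)\colon\Sk(M)\to\Sk(M')$ be the composite of its surgery
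maps.

\begin{proposition}\label{prop:Z}
The map $Z(W)$ does not depend on the handle decomposition. It respects composition
and disjoint union, and $Z(\overline W)=Z(W)^{-1}$.
\end{proposition}

\begin{proof}
We use Cerf's theorem \cite[Proposition 4.2.7 and Theorem 4.2.12]{GS}, which does
not assume orientability. It says that two handle decompositions of $W$ are related
by three kinds of moves:
\begin{itemize}
\item isotopy of an attaching map in its level, which includes handle slides;
\item exchange of two consecutive handles with disjoint attaching regions;
\item creation or removal of a canceling pair.
\end{itemize}
At every stage the handles inherit their $G$-structures from $W$.

The maps $h_\varphi$ are natural under diffeomorphisms, and an ambient isotopy acts
trivially on a skein module. This gives invariance under the first move. For the
second, put the graph in position for both handles at once. The two operations then
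take place in disjoint regions.

A canceling pair is attached along a ball, which we may assume to miss the graph.
The pairs of indices $(0,1)$ and $(3,4)$ contribute $D\cdot D^{-1}$. For $(1,2)$, the
attaching circle meets the belt sphere once. Its $\Omega$-colored meridian bounds the
rest of that sphere, so it is a split $0$-framed unknot, and the pair contributes
$D^{-1}\cdot D^{-1}\cdot D^2$. For $(2,3)$, the attaching sphere meets the belt circle
once. Only the color $\one$ survives the cut, and the pair contributes
$D^{-1}\cdot D$. So every canceling pair acts as the identity.

Compatibility with composition and disjoint union follows. The last claim is
Lemma~\ref{lem:surgery} applied to the dual handle decomposition.
\end{proof}

\subsection{Disc bundles over surfaces}

We regard a four-manifold as a bordism from its boundary to $\emptyset$. An arc in
$\bS^1$ gives a copy of $H$ in $\partial(\Mb\times\bD^2)$. Starting from its boundary,
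$\Mb\times\bD^2$ consists of a $3$-handle, attached along the sphere $z=0$, and a
$4$-handle. The factors $D$ and $D^{-1}$ cancel, and cutting $[A,f]$ gives
$\sum\sP(\phi^i)f\phi_i$. Thus
\begin{equation}\label{eq:eps}
Z(\Mb\times\bD^2)(u)=\varepsilon(u)\qquad(u\in\fM).
\end{equation}

When we list the colors of the marked points $x_i$ of a surface $\Sigma$, we direct
all strands $x_i\times I$ forward, and read their colors in a chart over a disc
containing all the $x_i$. On a connected non-orientable surface, such a disc can
realize any choice of local orientations at the points.

\begin{proposition}\label{prop:product}
\begin{enumerate}
\item Let $G=\bZ/2$, and let $\Gamma\subset N_k\times\bS^1$ consist of circles
$x_i\times\bS^1$ colored by $X_1,\dots,X_n$. Then
\[
Z(N_k\times\bD^2)(\Gamma)=\sum_Y\eta_Y^{\,k}\,S_{\one,Y}^{\,2-k}\prod_{i=1}^n\chi_Y(X_i).
\]
\item Let $G$ be either group. Let $\Gamma\subset K\times\bS^1$ consist of the circle
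through the marked point of $K_E$, an element $u\in\fM$ over the front band, and an
element $v\in\fM$ over the back band. Then
\[
Z(K\times\bD^2)(\Gamma)=\sum_Y\chi_Y(E)\,\varepsilon\bigl(u\,\bdy(Y^\vee)\bigr)\,
\varepsilon\bigl(\bdy(Y)\,v\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write the surface $\Sigma$ as the union of $k$ M\"obius bands, $k-1$ strips joining
consecutive bands, and a disc $\Delta$ containing the marked points. In (b) we have
$k=2$, and we use the front and back bands. Choose a smaller disc
$\Delta'\subset\Delta$ missing the marked points, and let $\Sigma_0$ be its exterior.

Starting from its boundary, $\Sigma\times\bD^2$ is the $2$-handle $\Delta'\times\bD^2$
followed by $\Sigma_0\times\bD^2$. The handle puts $D^{-1}\Omega$ on the circle
$C=\partial\Delta'\times\{0\}$, with the framing given by the surface. Each
$x_i\times\bS^1$ is now a $0$-framed meridian of $C$. Direct $C$ clockwise, as seen
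from the side toward which the marked strands point. Then these meridians link $C$
positively. In the term of $\Omega$ with color $Y$, removing them gives
$\prod_i\chi_Y(X_i)$.

Push $C$ into a slice $\Sigma_0\times\{t\}$, where it runs along $\partial\Delta$. Each
strip contributes a $3$-handle, whose attaching sphere meets $C$ twice in opposite
directions. By \eqref{eq:twostrands}, each of these handles gives a factor $D/d_Y$
and splits the curve in two. What remains is a loop $\ell_j(Y)$ along the boundary of
the $j$th band, for each $j$, with total coefficient
\[
D^{-1}d_Y\,(D/d_Y)^{k-1}\prod_i\chi_Y(X_i)=S_{\one,Y}^{\,2-k}\prod_i\chi_Y(X_i).
\]
The rest of the four-manifold is $k$ copies of $\Mb\times\bD^2$, to which
\eqref{eq:eps} applies. It remains to identify the loops.

(a) A neighborhood of $\partial\Sigma_0$ together with the strips is orientable, so it
is a chart, and all the isomorphisms in \eqref{eq:twostrands} may be taken to be
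identities. Then $\ell_j(Y)=\bdy(Y')$, where $Y'$ is one of
$Y,Y^\vee,\sP Y,\sP Y^\vee$. In every case $\varepsilon(\ell_j(Y))=\eta_Y$ by
Lemma~\ref{lem:eta}.

(b) Lift $\Delta$ to the part $0<z<2$ of the left wall, and the strip to $z=2$. The
curve $C$ descends along the front and ascends along the back. Its lifts are colored
by $Y$ below the strip and by $\sP^2Y$ above it. Use the isomorphism $\beta_Y$ in
\eqref{eq:twostrands}. The back loop is then $\bdy(Y)$. The front loop descends
through a coupon $\beta_Y^{-1}$. Since $(\beta_Y^{-1})^\vee=\beta_{Y^\vee}$, it is
$\bdy(Y^\vee)$.
\end{proof}

\subsection{The anomaly}

\begin{lemma}\label{lem:bordism}
Every closed three-dimensional $G$-manifold bounds. The bordism group of
four-dimensional $G$-manifolds is generated by $\CP^2$ if $G=\bZ$, and is
$(\bZ/2)^2$ with basis $\CP^2,\RP^4$ if $G=\bZ/2$.
\end{lemma}

\begin{proof}
For $G=\bZ/2$ this is Thom's computation; see \cite{St}. For $G=\bZ$ it goes back to
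Wall \cite{Wall}, and we recall the argument. Let $M$ have dimension $3$ or $4$, and
let $R$ be a regular fiber of a map $M\to\bS^1$ classifying $\hat M$. Then $R$ is
oriented, of dimension $2$ or $3$, so it bounds an oriented manifold $Q$. Attaching
$Q\times I$ along $R\times I$ gives a bordism from $M$ to a manifold with trivial
bundle, that is, to an oriented manifold. Now use that the oriented bordism group is
zero in dimension three and generated by $\CP^2$ in dimension four.
\end{proof}

For $a,b\in\bZ/2$, put $\alpha(a,b)=\sigma^a\lambda^b$ if $G=\bZ/2$, and
$\alpha(a,b)=\lambda^b$ if $G=\bZ$.

\begin{proposition}\label{prop:anomaly}
If $G=\bZ/2$, then $\sigma=\pm1$. For either group, every closed four-manifold $W$
satisfies $Z(W)=\alpha(w_1^4[W],w_2^2[W])$.
\end{proposition}

\begin{proof}
We have $Z(\bS^4)=D\cdot D^{-1}=1$. A surgery on $W$ replaces
$A=\bS^{k-1}\times\bD^{5-k}$ by $A'=\bD^k\times\bS^{4-k}$. Regard both as bordisms from
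$\emptyset$ to their common boundary. Then $Z(A')^{-1}Z(A)=Z(\bS^4)=1$ by
Proposition~\ref{prop:Z}, so $Z(A)=Z(A')$. Hence $Z$ is a homomorphism from the
bordism group to $\bC^\times$. The numbers $(w_1^4,w_2^2)$ are $(0,1)$ on $\CP^2$ and
$(1,0)$ on $\RP^4$, so it suffices to evaluate $Z$ on these two manifolds.

The manifold $\CP^2$ has handles of indices $0,2,4$, and the belt circle is a
$\pm1$-framed unknot. So $Z(\CP^2)=D\cdot D^{-1}p_\pm\cdot D^{-1}=\lambda$.

Let $G=\bZ/2$. The manifold $\RP^4$ is the union of tubular neighborhoods of
$\RP^1$ and $\RP^2$. The first consists of a $0$-handle and a $1$-handle, and produces
the empty graph with coefficient $1$. The normal bundle of $\RP^2$ is twice the
tautological line bundle, so it is orientable with $w_2\ne0$. The second
neighborhood is therefore $\Mb\times\bD^2$ glued to $\bD^2\times\bD^2$ by a clutching
function of odd degree. Read from the boundary, the piece $\bD^2\times\bD^2$ is a
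$2$-handle, which puts $D^{-1}\Omega$ on $\partial\Mb\times\{0\}$ with an odd number $e$
of twists. By \eqref{eq:eps} and Lemma~\ref{lem:eta},
\[
Z(\RP^4)=D^{-1}\sum_Yd_Y\,\theta_Y^{\,e}\,\eta_Y=\sigma ,
\]
because $\theta_Y=\pm1$ on $\Fix(\sT)$. As $\RP^4$ has order two, $\sigma=\pm1$.
\end{proof}

\section{Properties of the simple modules}\label{sec:modules}

\subsection{The linearized bordism category}

A \emph{$w$-structure} on a manifold is a lift of its stable tangent bundle to the
homotopy fiber of
\[
(w_1^4,w_2^2)\colon BO\to K(\Lambda,4),\qquad\Lambda=(\bZ/2)^2 .
\]
We need the following consequences of obstruction theory. If $\dim N\le3$, every
$w$-structure on $\partial N$ extends to $N$, and the homotopy classes of extensions
form a torsor over $H^3(N,\partial N;\Lambda)$. If $\dim W=4$, a $w$-structure on
$\partial W$ has a single obstruction class in $H^4(W,\partial W;\Lambda)$. Let
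$o(W)\in\Lambda$ be its value on the mod $2$ fundamental class. It is additive under
gluing, and equals $(w_1^4[W],w_2^2[W])$ if $W$ is closed. Changing the structure on a
component of $\partial W$ by an element of $\Lambda$ adds that element to $o(W)$.

Let $M$ be a closed three-manifold with a $w$-structure and a colored graph $\Gamma$.
Choose $W\colon M\to\emptyset$ by Lemma~\ref{lem:bordism}, and put
\begin{equation}\label{eq:invariant}
\langle M,\Gamma\rangle=\alpha(o(W))\,Z(W)(\Gamma).
\end{equation}
This does not depend on $W$. Indeed, for another choice $W'$,
Propositions~\ref{prop:Z} and~\ref{prop:anomaly} give
$Z(W)Z(W')^{-1}=Z(W\circ\overline{W'})=\alpha(o(W)+o(W'))$. The invariant is
multiplicative under disjoint union, and equals $1$ on the empty manifold.

The objects of $\Bord^w$ are closed $G$-surfaces with a marking and a $w$-structure.
Its morphisms are $G$-bordisms with a colored graph and a $w$-structure. They are
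taken up to diffeomorphism, isotopy of the graph and homotopy of the structure, all
relative to the boundary. As usual, disjoint union makes this a symmetric monoidal
category, bent cylinders provide duals, and the trace of an endomorphism is obtained
by gluing its two ends.

Call a linear combination $f$ of morphisms $\Sigma\to\Sigma'$ \emph{negligible} if
$\langle\tr(gf)\rangle=0$ for all $g\colon\Sigma'\to\Sigma$. Negligible morphisms form a
tensor ideal, by cyclicity of the trace and by taking partial traces.

\begin{definition}
The category $\cB$ is obtained by linearizing $\Bord^w$, dividing by the negligible
morphisms, and adjoining finite direct sums and images of idempotents. We write
$[N,\Gamma]$ for the class of a bordism. An object of $\cB$ is \emph{trivial} if it is
isomorphic to a finite direct sum of copies of the unit $\emptyset$.
\end{definition}

The category $\cB$ is rigid and symmetric monoidal. By multiplicativity,
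$\End_\cB(\emptyset)=\bC$, and a closed manifold is identified with its invariant. So
the trivial objects form a copy of the category $\Vect$ of finite-dimensional vector
spaces, closed under direct summands.

\begin{lemma}\label{lem:B}
Let $N\colon\Sigma\to\Sigma'$ be a bordism with $w$-structure, and fix markings of
$\Sigma$ and $\Sigma'$.
\begin{enumerate}
\item The class $[N,\Gamma]$ depends only on the class of $\Gamma$ in $\Sk(N)$.
Changing the $w$-structure on a component by $(a,b)$ multiplies it by $\alpha(a,b)$.
\item For any surgery $\varphi$, and any extension of the boundary $w$-structure to
$N_\varphi$, we have $[N,\Gamma]=\pm[N_\varphi,h_\varphi\Gamma]$, with a sign independent of
$\Gamma$.
\item The map $\Sk(N)\to\Hom_\cB(\Sigma,\Sigma')$ is onto.
\item A marked surface whose underlying $G$-manifold bounds is a trivial object.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:invariant}.

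(b) Let $T$ be the trace of the surgery, with the product $w$-structure on
$\partial N\times I$. Close up $N$ with any complement $(N'',\Gamma'')$, and let $W$ bound
$N_\varphi\cup N''$. Then $W'=W\circ(T\cup N''\times I)$ bounds $N\cup N''$, and
\[
Z(W')(\Gamma\cup\Gamma'')=Z(W)(h_\varphi\Gamma\cup\Gamma''),\qquad o(W')=o(W)+o(T).
\]
So the two invariants differ by $\alpha(o(T))$, whatever the complement.

(c) Let $(N',\Gamma')$ be another bordism $\Sigma\to\Sigma'$. The closed manifold
$N'\cup\overline N$ bounds, by Lemma~\ref{lem:bordism}. Regard a bounding manifold as a
bordism from $N'$ to $N$ which is a product along the boundary. A handle
decomposition of it turns $N'$ into $N$ by interior surgeries. Now apply (b) and (a).

(d) Apply (c) to the disjoint union of bordisms $\Sigma\to\emptyset$ and
$\emptyset\to\Sigma$. It gives $\id_\Sigma=\sum_{i=1}^ra_ib_i$ with
$b_i\colon\Sigma\to\emptyset$ and $a_i\colon\emptyset\to\Sigma$. So $\Sigma$ is a direct
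summand of $\emptyset^{\oplus r}$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $\Gamma$ be a graph in $\Sigma\times I$ with the same marking at both ends, and give
$\Sigma\times I$ the product $w$-structure. The trace of $[\Sigma\times I,\Gamma]$ in $\cB$
is the value of $Z(\Sigma\times\bD^2)$ on the closure of $\Gamma$.
\end{lemma}

\begin{proof}
The trace is $\Sigma\times\bS^1$, with the $w$-structure pulled back from $\Sigma$ by
means of a stable framing of the circle. Let $\xi$ be the bundle on $\bS^2$ clutched by
this framing. Then $o(\Sigma\times\bD^2)$ is the value of $(w_1^4,w_2^2)$ on the bundle
$T\Sigma\oplus\xi$ over $\Sigma\times\bS^2$. For this bundle $w_1^4=w_1(\Sigma)^4=0$ and
$w_2^2=w_2(\Sigma)^2+w_2(\xi)^2=0$.
\end{proof}

\subsection{The structure of the algebra}

Graphs placed over the front and back bands of $K\times I$ give left and right
actions of $\fM$ on the object $K_E$ of $\cB$.

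\begin{proposition}\label{prop:klein}
The map $\fH_E=\Sk(H)\to\Hom_\cB(\emptyset,K_E)$ is an isomorphism of bimodules. For
$u,v\in\fM$,
\begin{equation}\label{eq:cardy}
\Tr_{\fH_E}(w\mapsto uwv)=\sum_Y\chi_Y(E)\,\varepsilon\bigl(u\,\bdy(Y^\vee)\bigr)\,
\varepsilon\bigl(\bdy(Y)\,v\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The map respects the two actions, and it is onto by Lemma~\ref{lem:B}(c). To prove
injectivity we pair with graphs in $\overline H$.

Let $Q$ be the cube obtained by cutting $H$ along $z=0$. Mark it by a simple object
$Y$ at the bottom, $\sP Y$ at the top, and $E$ on the left. Its skein module is the
summand $\Hom(Y,E\otimes\sP Y)$ of \eqref{eq:basis}. Evaluation in
$Q\cup\overline Q=\bS^3$ gives a perfect pairing $(h,h')$ between $\Sk(Q)$ and
$\Sk(\overline Q)$. Take $h\in\Sk(Q)$ for the color $Y$ and $h'\in\Sk(\overline Q)$ for a
color $Y'$, and close them up in $H$ and $\overline H$. The double $H\cup\overline H$
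bounds $H\times I$, which consists of a $3$-handle along the double of the disc $z=0$
and a $4$-handle. By \eqref{eq:twostrands},
\[
\langle H\cup\overline H,\ h\cup h'\rangle=\pm\,\delta_{Y,Y'}\,d_Y^{-1}\,(h,h'),
\]
with a sign depending only on the $w$-structure. Hence no non-zero element of $\fH_E$
is negligible.

The object $K_E$ is trivial by Lemma~\ref{lem:B}(d). So the categorical trace of an
endomorphism of $K_E$ is its ordinary trace on $\Hom_\cB(\emptyset,K_E)$. Now
\eqref{eq:cardy} follows from Lemma~\ref{lem:trace} and
Proposition~\ref{prop:product}(b).
\end{proof}

\begin{remark}
For pseudo-unitary $\cC$, the case $E=\one$ of \eqref{eq:cardy} is equivalent to
\cite[Proposition 4.23]{OT}, and its sum over $E$ with weights $d_E$ is
\cite[Proposition 5.6]{OT}. In physical terms, the case $E=\one$ is the Cardy
condition. Our deduction of semisimplicity from it follows Moore and Segal
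\cite{MS}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:A}(a)--(c)]
(a) We have $\fM=\bigoplus_Xp_X\fM$. Put $B=p_X\fM$. The element $\bdy(Y)$ acts on $B$
by $\chi_X(Y)$, and $\sum_Y\chi_X(Y^\vee)\chi_X(Y)=S_{\one,X}^{-2}$. So
\eqref{eq:cardy} with $E=\one$ reads
\begin{equation}\label{eq:block}
\Tr_B(w\mapsto uwv)=S_{\one,X}^{-2}\,\varepsilon(u)\,\varepsilon(v)\qquad(u,v\in B).
\end{equation}
Taking $u=v=p_X$ and using Lemma~\ref{lem:eta}(b), we get $\dim B=M_X^2$.

Suppose that $B\ne0$, so that $M_X\neq0$. Taking $v=p_X$ shows that the trace of left
multiplication on $B$ is a non-zero multiple of $\varepsilon$. If $r$ lies in the
radical of $B$, then $ru$ is nilpotent for all $u\in B$. So $\varepsilon(ru)=0$, and
$r=0$ by Lemma~\ref{lem:eta}(a). Thus $B$ is semisimple.

For a non-zero central idempotent $q$ of $B$, \eqref{eq:block} with $u=v=q$ gives
$\varepsilon(q)\ne0$. If there were two orthogonal such idempotents $q,q'$, then
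\eqref{eq:block} would give $\varepsilon(q)\varepsilon(q')=0$, a contradiction. Hence
$B\cong\End_\bC(V_X)$ for a simple module $V_X$. The center of $\fM$ is therefore
spanned by the $p_X$, and equals $\bdy(\fF)$.

(b) We know that $M_X=\pm\dim V_X$, and must show that the sign does not depend on
$X$. We have $\varepsilon(p_X\bdy(Y))=S_{X,Y}M_X$. Taking $u=p_X$ and $v=p_{X'}$ in
\eqref{eq:cardy}, and using \eqref{eq:verlinde}, we find
\begin{equation}\label{eq:MM}
\dim p_X\fH_Ep_{X'}=N_{EX'}^X\,M_XM_{X'}.
\end{equation}
For any $X,X'$ there is an $E$ with $N_{EX'}^X>0$, so $M_XM_{X'}\ge0$. Moreover
$\sum_Xd_XM_X=D\eta_\one=D$, so some $M_X$ is non-zero. Hence exactly one choice of
$D$ makes all $M_X$ non-negative, and it satisfies $D=\sum d_X\dim V_X$.

(c) By (a), $p_X\fH_Ep_{X'}$ is a sum of copies of $V_X\otimes V_{X'}^*$. Their number
is given by \eqref{eq:MM}.
\end{proof}

\subsection{Necessity of the hypothesis}\label{sec:converse}

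\begin{proof}[Proof of the converse in Theorem~\ref{thm:A}]
Let $\sP$ be any anti-monoidal involution, and put $\gamma_X=d_{\sP X}/d_X$ for simple
$X$. The maps $U_{X,Y}c_{\sP X,\sP Y}$ make $\sP$ a monoidal autoequivalence. Pulling
back along it gives a second pivotal structure, with dimensions $d_{\sP X}$. Two
pivotal structures differ by a monoidal automorphism of the identity. Hence
$\gamma_A=\gamma_X\gamma_Y$ for every simple summand $A$ of $X\otimes Y$.

By \eqref{eq:braid}, $\sP$ inverts the double braiding. Therefore
\[
s_{\sP X,\sP Y}=\gamma_X\gamma_Y\tr\bigl((c_{Y,X}c_{X,Y})^{-1}\bigr)
=\gamma_X\gamma_Y\,s_{X,Y^\vee}.
\]
If $Y\in\Fix(\sT)$, then $Y\cong\sP(Y^\vee)$ and $\gamma_{Y^\vee}=1$, so this gives
$\chi_Y(\sP X)=\gamma_X\chi_Y(X)$.

Put $m=\sum_XM_X[X]\in\fF$. Then $\chi_Y(m)=\eta_{Y^\vee}/S_{\one,Y}$, which vanishes
outside $\Fix(\sT)$ and is non-zero for $Y=\one$. So $m\neq0$ and
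$[\sP X]\,m=\gamma_X[X]\,m$. If all $M_X\ge0$, then $m$ has positive Frobenius--Perron
dimension. Since $X$ and $\sP X$ have the same Frobenius--Perron dimension, it follows
that $\gamma_X=1$.
\end{proof}

\section{The three-dimensional theory}\label{sec:tqft}

In this section $\beta$ is coherent. Thus $G=\bZ/2$, and all unoriented manifolds are
allowed.

\subsection{Existence}

A closed surface bounds if and only if its Euler characteristic is even. So this
parity makes $\cB$ a $\bZ/2$-graded category, with no non-zero morphisms between even
and odd objects. All even objects are trivial, by Lemma~\ref{lem:B}(d).

\begin{proposition}\label{prop:rep}
As a symmetric monoidal category, $\cB$ is equivalent to $\Rep(\bZ/2)$ if $D$ is the
canonical root, and to $\sVect$ otherwise. The odd objects correspond to the
multiples of the non-trivial simple object.
\end{proposition}

\begin{proof}
For odd objects $A,A'$ the space
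$\Hom_\cB(A,A')\cong\Hom_\cB(\emptyset,A'\otimes A^*)$ is finite-dimensional, since
$A'\otimes A^*$ is trivial. By Lemma~\ref{lem:trace} and
Proposition~\ref{prop:product}(a), the odd object $(\RP^2;X)$ has categorical dimension
$M_X$. In particular there are non-zero odd objects. Choose one, $J$, for which
$\dim\End_\cB(J)$ is minimal. Then $\End_\cB(J)$ has no idempotents other than $0$
and $1$.

Consider the algebra homomorphism
\[
\End_\cB(J)\otimes\End_\cB(J)\to\End_\cB(J\otimes J).
\]
Duality and the symmetry identify it with the map
$\Hom_\cB(\emptyset,A)^{\otimes2}\to\Hom_\cB(\emptyset,A\otimes A)$ for $A=J\otimes J^*$.
This is bijective, because $A$ is trivial. The object $J\otimes J$ is also trivial, so
its endomorphisms form a matrix algebra. It follows that $\End_\cB(J)$ is simple. As
it has no non-trivial idempotents, it is $\bC$. Then $\End_\cB(J\otimes J)=\bC$, and so
$J\otimes J\cong\emptyset$.

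Every odd object $A\cong(A\otimes J)\otimes J$ is now a sum of copies of $J$. Thus $\cB$
is a pointed symmetric fusion category with simple objects $\emptyset$ and $J$. Such a
category is determined by the self-braiding of $J$, which is the sign $\dim J$; it is
$\Rep(\bZ/2)$ for $+1$ and $\sVect$ for $-1$ \cite[\S8.4]{EGNO}. Finally, every $M_X$ is
a non-negative multiple of $\dim J$. So $\dim J=1$ exactly when $D$ is the canonical
root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have already seen that $\lambda$ and $\sigma$ are signs. Take the canonical root,
and let $V$ be the composite
\[
\Bord^w\to\cB\simeq\Rep(\bZ/2)\to\Vect,
\]
where the last functor forgets the group action. It is symmetric monoidal. For
surfaces which bound, $V(\Sigma)\cong\Hom_\cB(\emptyset,\Sigma)$ naturally.

(a) The first two claims are Lemma~\ref{lem:B}(a). Let $M$ be obtained by surgery on a
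framed link $\mathcal L\subset\bS^3$ with $m$ components, and let $W$ be the
corresponding four-manifold. Read from $M$, it has $m$ handles of index $2$, with belt
circles $\mathcal L$, and one $4$-handle. So
$Z(W)(\Gamma)=D^{-m-1}F(\Gamma\cup\mathcal L)$, with $\mathcal L$ colored by $\Omega$. Up to
a power of $\lambda$, this is the Reshetikhin--Turaev invariant \cite[\S II.2]{Tu}.

(b) The dimension of $V(\Sigma)$ is the categorical trace of $\id_\Sigma$. Apply
Lemma~\ref{lem:trace} and Proposition~\ref{prop:product}(a).

(c) The statement about $K$ is Proposition~\ref{prop:klein}. Write $\RP^2\times I$ as the
union of $H$ and a cylinder $\bD^2\times I$ containing the marked strand, with the front
face outgoing. Read the color $X$ in the chart adjacent to the left wall of $H$. Graphs
in $H$ make $V(\RP^2;X)$ an $\fM$-module. The loop $\bdy(Y)$ becomes a positively linked
meridian of the marked strand, so it acts by $\chi_X(Y)$. Hence $p_X$ acts as the
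identity, and the module is a sum of copies of $V_X$. Its dimension is $M_X=\dim V_X$
by (b), so it is $V_X$.

(d) Let $a_X\colon\Sigma\to\Sigma_X$ be the trace of the surgery, with the cocore of its
handle colored by $X$, and let $b_X$ be the reverse bordism. Choose their
$w$-structures independently of $X$. The composite $a_{X'}b_X$ contains a sphere which
meets each of the two colored arcs once. Surgery on it gives a cylinder. So
Lemma~\ref{lem:B}(b) and \eqref{eq:twostrands} give
\[
a_{X'}b_X=\pm\,\delta_{X,X'}\,(D/d_X)\,\id .
\]
The manifold underlying $b_Xa_X$ is obtained from $\Sigma\times I$ by surgery on the
given curve, and the two arcs form the belt circle. So Lemma~\ref{lem:B}(b) also gives
$\id_\Sigma=\pm D^{-1}\sum_Xd_X\,b_Xa_X$. Thus $\bigoplus_Xa_X$ has a right inverse and a
left inverse.

(e) We adapt the Dehn twist argument of \cite{BBCJW}. Rotate $\RP^2\times\{t\}$ about the
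marked point by the angle $2\pi t$, for $0\le t\le1$. This diffeomorphism of
$\RP^2\times I$ fixes the boundary and adds a full twist to the marked strand. It
changes the $w$-structure by an element of $\Lambda$ which does not depend on $X$. By
(a), there is therefore a sign $\nu$ such that $\theta_X=\nu$ whenever
$V(\RP^2;X)\ne0$. By \eqref{eq:verlinde},
\[
\nu D=\sum_Xd_X\theta_XM_X=\lambda\sum_Y\eta_Y\,d_Y\,\theta_Y^{-1}=\lambda\sigma D.\qedhere
\]
\end{proof}

\subsection{Removing the anomaly}

We first show that the surgery maps are forced on us.

\begin{lemma}\label{lem:forced}
Let $V'$ be an unoriented theory. There is a square root $D'$ of $\sum d_X^2$ such that
\begin{equation}\label{eq:forced}
V'(N,\Gamma)=V'(N_\varphi,h'_\varphi\Gamma)
\end{equation}
for every surgery $\varphi$, where $h'_\varphi$ is defined with $D'$ in place of $D$.
\end{lemma}

\begin{proof}
Put $z=V'(\bS^3)$. The space $V'(\bS^2)$ is the line spanned by the vector $b$ of the
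empty ball. Its duality pairing is non-degenerate and takes the value $z$ on
$b\otimes b$. So $z\ne0$, and the bent cylinder $\bS^2\times I$ has the value
$z^{-1}b\otimes b$. Put $D'=z^{-1}$. This gives \eqref{eq:forced} for surgeries of index
$0$ and $1$. It follows for their reverses, of index $4$ and $3$, by
Lemma~\ref{lem:surgery}, since the factors $D'$ and $D'^{-1}$ cancel.

Consider a surgery of index $2$. Let $T$ be the solid torus which is removed, and $T'$
the one which is glued in. Let $t$ be the vector of $T$ with the empty graph, and $t'$
the vector of $T'$ with its core colored by $\Omega$. Let $f_X$ be the functional given
by $\overline T$ with its core colored by $X$. By the spanning assumption and duality,
the $f_X$ span the dual of the state space of the torus. The number $f_X(t)$ is the
value of $\bS^1\times\bS^2$ with one strand $X$, which is $\delta_{X,\one}$ by the cases
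already proved. The number $f_X(t')$ is the value of a Hopf link in $\bS^3$ colored by
$\Omega$ and $X$, which is $zD^2\delta_{X,\one}$ by \ref{O2}. Hence $t'=zD^2\,t$.

Apply this relation to a surgery on an unknot in $\bS^3$, and then to the reverse
surgery. It shows that adding the unknot and its meridian, both colored by $\Omega$,
multiplies $z$ by $(zD^2)^2$. By \ref{O2} the factor is also $D^2$. So $D'^2=D^2$ and
$t=D'^{-1}t'$, which is \eqref{eq:forced} for index $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $D$ be the canonical root, and let $\lambda,\sigma$ be computed with it.

Suppose that $\lambda\sigma=1$. For the root $\lambda D$ both signs in \eqref{eq:signs}
equal $1$. With this root $\alpha$ is trivial, so \eqref{eq:invariant} does not depend on
the $w$-structure. The construction of $\cB$ and the proof of
Proposition~\ref{prop:rep} therefore apply to $\Bord$ itself. If $\lambda=1$ we obtain a
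functor to $\Vect$. If $\lambda=-1$ we obtain a functor to $\sVect$, in which the parity
is that of the Euler characteristic and some odd state space is non-zero. In both
cases the skein and spanning conditions hold by Lemma~\ref{lem:B}. The state spaces of
the sphere and the torus are non-zero, since both surfaces split $\bS^3$, whose
invariant is $\pm D^{-1}$. So we have an unoriented theory.

Conversely, let $V'$ be an unoriented theory, and let $Z'$ be the four-dimensional
theory for the root $D'$ of Lemma~\ref{lem:forced}. Applying \eqref{eq:forced} to the
handles of any $W\colon M\to\emptyset$ gives
\begin{equation}\label{eq:determined}
V'(M,\Gamma)=Z'(W)(\Gamma).
\end{equation}
For $M=\emptyset$ this says that $Z'(\CP^2)=Z'(\RP^4)=1$. By
Proposition~\ref{prop:anomaly}, $\lambda=\sigma=D'/D$. Thus $\lambda\sigma=1$ and
$D'=\lambda D$.

It remains to prove uniqueness. By \eqref{eq:determined}, $V'$ agrees on closed
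manifolds with the theory constructed above. By \eqref{eq:forced}, the proof of
Lemma~\ref{lem:B}(d) applies to $V'$. So for a bounding surface $\Sigma$ we have
$\id=\sum V'(a_i)V'(b_i)$, with $b_i\colon\Sigma\to\emptyset$. Consequently $V'$ kills all
negligible morphisms $\emptyset\to\Sigma$, and by duality all negligible morphisms. It
therefore factors through a linear symmetric monoidal functor $\cB\to\sVect$. Such a
functor is determined by the image of $J$, a line of superdimension $\dim J$, together
with a trivialization of its square. These data are unique up to isomorphism.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Pointed categories of rank four}

Let $\cC$ be the category of vector spaces graded by $A=(\bZ/2)^2$, with trivial
associator, all $d_a=1$, and braiding given by a bicharacter $c$. Assume that
$B(a,b)=c(a,b)c(b,a)$ is non-degenerate. This is the toric code if $\lambda=1$ and the
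three-fermion category if $\lambda=-1$, where we take $D=2$. Let $\sP$ be the identity
functor, let $U$ be the flip of vector spaces, and let $\beta_a=B(w,a)$ for a fixed
$w\in A$. This involution is coherent, and $\eta_a=B(w,a)$. We find
\[
M_a=2\,\delta_{a,w},\qquad\sigma=\lambda\,\theta_w,\qquad
\dim V(N_k)=2^k\,\delta_{kw,0}.
\]
Thus $D=2$ is the canonical root, and all four values of $(\lambda,\sigma)$ occur. In
particular, the three-fermion category with $w=0$ has $\lambda=\sigma=-1$. It has an
unoriented theory in which the state space of $\RP^2$ is odd and two-dimensional, but
none with values in ordinary vector spaces.

\subsection{A theory which does not come from a Drinfeld center}

Let $\cC_2$ be the category of rank six of \cite[\S6.3]{OT}. Its simple objects
$\one,\epsilon,\phi_1,\phi_2,\psi_+,\psi_-$ have dimensions $1,1,2,2,\sqrt5,\sqrt5$. It is
shown there, with a computation from the $F$- and $R$-symbols, that $\cC_2$ has a
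coherent involution with $\lambda=\sigma=-1$, for which $\eta$ takes the values
$1,-1,-1,1$ on $\Fix(\sT)=\{\one,\epsilon,\psi_+,\psi_-\}$.

Let $\cC$ be the Deligne product of $\cC_2$ and the three-fermion category with $w=0$.
The quantities $\eta$, $\lambda$ and $\sigma$ are multiplicative, so $\lambda=\sigma=1$ for
$\cC$. Theorem~\ref{thm:C} gives a TQFT on all unoriented bordisms, with values in
ordinary vector spaces, and
\[
\dim V(N_k)=2^k\bigl(1+(-1)^k\bigr)\bigl(20^{k/2-1}+2^{k-2}\bigr).
\]
The category $\cC$ is not a Drinfeld center. If it were, the object induced from the
unit would contain $\one$ and have dimension $\sqrt{80}=4\sqrt5$. But an object of $\cC$
containing $\one$ has dimension $a+b\sqrt5$ with integers $a\ge1$ and $b\geq0$.

\subsection{Negative dimensions}

For any modular tensor category $\cE$, the exchange of the factors of
$\cE\boxtimes\overline{\cE}$, defined as in \cite[\S6.2]{OT}, is coherent and preserves
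dimensions. Taking for $\cE$ the Yang--Lee category gives an example of our theorems
which is not pseudo-unitary.

The canonical root need not be positive. Apply to $\cC_2$, with its spherical structure
and its involution, a field automorphism sending $\sqrt5$ to $-\sqrt5$. The only
non-zero module is still $V_{\psi_+}$, of dimension $2$. By Theorem~\ref{thm:A}(b) the
canonical root is $-2\sqrt5$, and the positive root would give $M_{\psi_+}=-2$.

Finally, preservation of dimensions is a real restriction. The toric code has an
anti-monoidal involution exchanging its two non-trivial bosons $e$ and $m$
\cite[Proposition 6.2]{OT}. Give it the spherical structure with $d_e=-1$ and $d_m=1$.
Then $\Fix(\sT)=\{\one,f\}$, where $f=e\otimes m$, and
$M_a=d_a\bigl(1-\eta_fB(a,f)\bigr)/D$ takes both values $1$ and $-1$, for either choice
of $D$.

\end{document}
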